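\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\d{\partial}
\def\e{\varepsilon}
\def\vt{\vartheta}
\def\R{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\bz{\mathbf{z}}
\def\vol{\mathrm{vol}}
\def\pr{\mathrm{pr}}
\newcommand{\prf}[1]{\begin{center}{\bf Proof#1:}\end{center}}
\newcommand{\eop}{\hspace*{\fill}\rule{1.3ex}{1.3ex}\par\medskip}

\begin{document}

\title{Hamiltonian operators of Dubrovin-Novikov type without the non-degeneracy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general theory of multi-dimensional Hamiltonian operators of Dubrovin-Novikov type relies on a non-degeneracy condition which excludes the Poisson brackets of gas dynamics, magnetohydrodynamics and elasticity. We remove this condition. For any number of components $n$ and any dimension $d$, germs of such operators are shown to be classified by closed two-forms which are polynomial in $n+d$ anticommuting variables and depend on only $r$ ordinary variables, $r$ being the dimension of the common kernel of the metrics. The case $r=0$ contains the barotropic brackets named above. Here the operators correspond to $GL(n)$-orbits of a single tensor subject to a Killing condition and two rank conditions. They have finite-dimensional moduli, are given by an explicit rational formula in terms of null Lagrangians, and obey a Darboux theorem. As an application we list all degenerate three-component operators with $r=0$ in any dimension, and all four-component operators with $r=0$ and of rank two in 3D. The lists contain a deformation of the bracket of gas dynamics, and an operator which is not linear in any coordinates.
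\end{abstract}

\tableofcontents

\section{Introduction}

Dubrovin and Novikov \cite{DN1,DN2} based the Hamiltonian theory of systems of hydrodynamic type on operators of the form
\begin{equation}\label{P}
P^{ij}=g^{ij\alpha}({\bf u})D_\alpha+b^{ij\alpha}_k({\bf u})u^k_\alpha .
\end{equation}
Here ${\bf u}=(u^1,\dots,u^n)$ are coordinates on a manifold $M$, $D_\alpha$ is the total derivative in $x^\alpha$, $\alpha=1,\dots,d$, and $u^k_\alpha=D_\alpha u^k$. Repeated indices are summed. The operator is Hamiltonian if it is skew-adjoint and its bracket satisfies the Jacobi identity. Two operators are equivalent if they are related by a change of the dependent variables. Throughout the paper all objects are real, smooth and local.

We refer to the symmetric bivectors $g^\alpha$ as metrics, whether or not they are invertible. The operator is \emph{non-degenerate} if some combination $g(\xi)=\xi_\alpha g^\alpha$ is invertible, and \emph{degenerate} if $\det g(\xi)\equiv0$. Its \emph{obstruction tensor} is
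\begin{equation}\label{T}
T^{ijk\alpha\beta}=g^{si\alpha}b^{jk\beta}_s-g^{sj\beta}b^{ik\alpha}_s .
\end{equation}
The non-degenerate theory starts from the following result.

\begin{theorem}[\cite{DN2,Mokhov1}]\label{old}
A non-degenerate Hamiltonian operator \eqref{P} is linear (that is, the $b^{ij\alpha}_k$ are constant) in the flat coordinates of any invertible metric $g(\xi)$. It is equivalent to a constant operator if and only if $T=0$.
\end{theorem}

This turns the classification of non-degenerate operators into a problem of algebra. Mokhov proved that operators with simple spectrum are constant \cite{Mokhov2}. Ferapontov, Lorenzoni and Savoldi \cite{FLS} rewrote the 2D conditions in terms of Killing tensors, and classified the operators with $n\le4$ in 2D, with $n=3$ in 3D, and those of Jordan block type. Further examples come from Novikov algebras \cite{Strachan}.

However, the main brackets of continuum mechanics \cite{DV,MG} are degenerate. The simplest is that of a barotropic gas with density $\rho$ and velocity $v$. It is the case $\kappa=0$ of the operator
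\begin{equation}\label{gas}
P^{\rho\rho}=\kappa D_1,\qquad P^{\rho v_\alpha}=P^{v_\alpha\rho}=D_\alpha,\qquad
P^{v_\alpha v_\beta}=-\frac{w_{\alpha\beta}}{\rho-\kappa v_1},
\end{equation}
where $w_{\alpha\beta}=D_\alpha(v_\beta)-D_\beta(v_\alpha)$ is the vorticity. Another is the Lie-Poisson operator of the algebra of vector fields,
\begin{equation}\label{vect}
P^{m_\alpha m_\beta}=m_\alpha D_\beta+m_\beta D_\alpha+D_\beta(m_\alpha).
\end{equation}
In both cases $g(\xi)$ has rank at most two, so \eqref{gas} is degenerate for $d\geq2$, and \eqref{vect} for $d\ge3$.

For degenerate operators there are no flat coordinates to start from. The Hamiltonian property is a system of seven families of equations for $g$ and $b$, most of them nonlinear \cite{Mokhov2}. The 1D case was studied by Grinberg \cite{Grinberg} and Bogoyavlenskij \cite{Bog}, and Savoldi produced lists for $n\le3$, $d\le2$ \cite{Sav1,Sav2}. To our knowledge, no analogue of Theorem \ref{old} has been found. In this paper we obtain one for all $n$ and $d$.

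Our tools come from gauge theory. The passage from a two-form to an operator (Lemma \ref{reduction}) is a version of the presymplectic AKSZ construction \cite{AKSZ,AG,GK}. Completing a symplectic form by descent, and looking for a minimal model of the result, are ideas used in \cite{DGG}. What makes them effective here is a special property of the operators \eqref{P}: the descent does not leave the finite-dimensional manifold $T^*[1]M$, and the resulting form is determined by its restriction to a small submanifold, often a single fibre.

\section{Summary of the main results}

The \emph{corank} of $P$ at a point is the dimension $r$ of the common kernel of $g^1,\dots,g^d$. We call $P$ \emph{transitive} if $r=0$, that is, if the images of the metrics span the tangent space. This is much weaker than non-degeneracy. For example, let the fields be the momentum $m$ and a collection $f$ of tensor densities which includes a non-zero mass density, with the usual semidirect product bracket. Applied to a covector $(a,p)$, the metric $g(\xi)$ has $f$-component equal to the action of $a\otimes\xi\in\mathfrak{gl}(d)$ on $f$. Hence $r$ is the codimension of the $GL(d)$-orbit of $f$. It is zero for the barotropic gas, for barotropic magnetohydrodynamics with non-zero magnetic field, and for elasticity. It is one for the adiabatic gas.

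Let $s^1,\dots,s^r$ be ordinary variables of degree $0$, and let $c^1,\dots,c^n$, $\e^1,\dots,\e^d$ be anticommuting variables of degree $1$. The $\e^\alpha$ are parameters which play the role of $dx^\alpha$. We put $\vol=\e^1\cdots\e^d$, and write $[f]$ for the coefficient of $\vol$ in $f$, the $\e$'s being placed on the right. Let $\delta$ be the exterior differential in $s$ and $c$. It is odd, so that the $\delta c^a$ commute, and it preserves degrees. Consider two-forms of degree $d+1$,
\begin{equation}\label{Om}
\Omega=-\tfrac12\omega_{ab}\,\delta c^a\delta c^b+h_{a\mu}\,\delta c^a\delta s^\mu+k_{\mu\nu}\,\delta s^\mu\delta s^\nu .
\end{equation}
The coefficients $\omega,h,k$ are polynomials in $(c,\e)$ of degrees $d-1$, $d$, $d+1$, smooth in $s$ near $s=0$. A \emph{null field} is a vector field $v$ in the variables $s,c$, with coefficients depending on $s,c,\e$, such that $\iota_v\Omega=0$. A \emph{null vector} is a solution of the same equation at the origin $s=c=0$; its components depend on $\e$ only.

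\begin{definition}
The form $\Omega$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\delta\Omega=0$;
\item[(A2)] at the origin, the common kernel of the matrices $[\e^\alpha\omega_{ab}]$ has dimension $r$, and $[h_{a\mu}]$ pairs it non-degenerately with $\R^r$;
\item[(A3)] every null vector is the value of a null field at the origin.
\end{itemize}
Two forms are \emph{equivalent} if they are related by an invertible substitution
\begin{equation}\label{subst}
s\to\tilde s(s),\qquad c\to A(s)c+y_\alpha(s)\e^\alpha,\qquad \tilde s(0)=0,\quad y_\alpha(0)=0 .
\end{equation}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For all $n,d\geq 1$ and $0\le r\le n$, equivalence classes of germs of $n$-component Hamiltonian operators \eqref{P} of corank $r$ are in one-to-one correspondence with equivalence classes of admissible forms \eqref{Om}.
\end{theorem}

Both directions of the correspondence are constructed in Section \ref{sec_main}. Note that (A1) is linear, and that (A3) asks only for the solvability of linear algebraic systems. The dependence of $P$ on $n-r$ of the variables has been integrated out, so the smaller $r$ is, the more the theorem says. Functions of $r$ variables cannot be avoided. Indeed, the operator
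$$
\mathrm{diag}\Big(D_1+\lambda_i(s)D_2+\tfrac12D_2(\lambda_i(s))\Big)_{i=1}^{r+1},
$$
extended by zero to the variables $s^1,\dots,s^r$, is Hamiltonian of corank $r$. For $\lambda_1=s^1,\dots,\lambda_r=s^r$ the function $\lambda_{r+1}(s)$ is an invariant.

In the transitive case no functions are left, and $\Omega$ is a symmetric matrix $\omega_{ab}$ with entries in $\Lambda^{d-1}(c,\e)$. Here $\Lambda^k(c,\e)$ is the space of polynomials of degree $k$. Put $\d_a=\d/\d c^a$, and let
$$
\omega^{(k)}:\ \R^n\otimes\Lambda^k(c,\e)\to\R^n\otimes\Lambda^{k+d-1}(c,\e),\qquad v^b\mapsto v^b\omega_{ab}.
$$
On the space of $n\times d$ matrices $y=(y^a_\alpha)$ define
$$
g^\alpha_{ab}(y)=\big[\e^\alpha\omega_{ab}(y_\beta\e^\beta,\e)\big],\qquad \vt_a=g^\alpha_{ab}(y)\,dy^b_\alpha .
$$

\begin{theorem}\label{trans}
Equivalence classes of germs of transitive $n$-component Hamiltonian operators \eqref{P} are in one-to-one correspondence with $GL(n)$-orbits of matrices $\omega$ which satisfy the following conditions:
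\begin{enumerate}
\item The Killing condition $\d_a\omega_{be}+\d_b\omega_{ea}+\d_e\omega_{ab}=0$.
\item The matrices $g^1(0),\dots,g^d(0)$ have no common kernel.
\item $\operatorname{rank}\omega^{(1)}=n(n+1)$ and $\operatorname{rank}\omega^{(2)}=\frac12n^2(n+1)$.
\end{enumerate}
The operator is recovered as follows. Near $y=0$ there is a submersion ${\bf u}=p(y)$ such that $\vt_a=\vt_{ai}(y)du^i$, and for every $y(x)$, with ${\bf u}=p(y(x))$,
\begin{equation}\label{formula}
\vt_{ai}\,P^{ij}\circ\vt_{bj}=g^\alpha_{ab}D_\alpha-\frac{\d g^\alpha_{ae}}{\d y^b_\beta}\,D_\alpha(y^e_\beta).
\end{equation}
The germ of $P$ at the point $p(y)$ corresponds to the matrix $\omega(c+y_\alpha\e^\alpha,\e)$.
\end{theorem}

There is no need to find $p$: one can take for $M$ any $n$-dimensional submanifold through $y=0$ on which the forms $\vt_a$ are independent, and read $P$ off \eqref{formula}. The ranks in condition 3 are the least that condition 2 allows. The Killing condition means that $\omega_{ab}=\d_a\pi_b+\d_b\pi_a$ for some $\pi_a\in\Lambda^d(c,\e)$. Equivalently,
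$$
g^\alpha_{ab}=\frac{\d\pi_a}{\d y^b_\alpha}+\frac{\d\pi_b}{\d y^a_\alpha},\qquad \pi_a(y)=[\pi_a(y_\beta\e^\beta,\e)].
$$
The $\pi_a(y)$ are linear combinations of minors of $y$, that is, \emph{null Lagrangians}. This leads to the following counterpart of Theorem \ref{old}.

\begin{theorem}\label{cons}
Let $P$ be a transitive Hamiltonian operator \eqref{P}.
\begin{enumerate}
\item In suitable coordinates the coefficients of $P$ are rational functions.
\item $P$ is equivalent to a constant operator if and only if $T=0$.
\item Let $h({\bf u})$ be any Hamiltonian density. The field ${\bf u}=p(\nabla Y)$ solves ${\bf u}_t=Ph_{\bf u}$ if and only if $Y=(Y^1,\dots,Y^n)$ is an extremal of
$$
\int\big(\pi_a(\nabla Y)\,Y^a_t-h(p(\nabla Y))\big)\,dx\,dt .
$$
\end{enumerate}
\end{theorem}

For the gas, the $Y^a$ are the velocity potential and the Lagrangian coordinates, and part 3 is the classical variational principle for potential flows.

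In Section \ref{sec_class} we solve the conditions of Theorem \ref{trans} in the first degenerate cases. In the next two theorems, linear changes of the independent variables are also allowed.

\begin{theorem}\label{three}
In any dimension $d$, a degenerate transitive three-component Hamiltonian operator which is not equivalent to a constant one can be brought to one of the following forms, where $\kappa$ is a constant:
\begin{enumerate}
\item The operator \eqref{gas} with two independent variables.
\item The operator \eqref{vect} with three independent variables.
\item In the variables $(\rho,v_1,v_2)$,
$$
P=\begin{pmatrix}\kappa D_3&D_1+w_{12}/v_2&D_2\\ D_1-w_{12}/v_2&0&0\\ D_2&0&0\end{pmatrix}.
$$
\item In the same variables, with $i,j=1,2$,
$$
P^{\rho\rho}=2\rho D_3+D_3(\rho),\qquad P^{v_i\rho}=D_i-v_iD_3+D_3(v_i),\qquad P^{v_iv_j}=0 .
$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{four}
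A transitive four-component Hamiltonian operator in 3D with $\operatorname{rank}g(\xi)\le2$ can be brought either to the form \eqref{gas}, or to the form
\begin{equation}\label{F}
P^{\rho\rho}=P^{v_\alpha v_\beta}=0,\qquad P^{v_\gamma\rho}=D_\gamma-(G^{-1})^i_\gamma F_i^{\alpha\beta}D_\alpha(v_\beta).
\end{equation}
Here $G^\alpha_i=\delta^\alpha_i+F_i^{\alpha\beta}v_\beta$, and $F_i^{\alpha\beta}=-F_i^{\beta\alpha}$ are arbitrary constants.
\end{theorem}

Entries which are not displayed follow from skew-adjointness. All operators in both lists are Hamiltonian. Cases 1 and 3 of Theorem \ref{three} with $\kappa=0$ occur in \cite{Sav2}. The operator \eqref{gas} with $\kappa\ne0$ is a non-trivial deformation of the bracket of gas dynamics, in both 2D and 3D. It appears to be new; in particular, we did not find it in the 2D list of \cite{Sav2}.

Finally, in Section \ref{sec_nonlin} we show that `rational' in Theorem \ref{cons} cannot be replaced by `linear'. Thus the degenerate theory does not reduce to Lie algebras of hydrodynamic type.

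\begin{theorem}\label{nonlin}
The operator \eqref{F} with $F_i^{\alpha\beta}=\epsilon_{i\alpha\beta}$ (the Levi-Civita symbol) is not linear in any coordinates near a point with $v=0$.
\end{theorem}

\section{Hamiltonian operators and closed two-forms: proof of Theorem \ref{main}}\label{sec_main}

All signs are governed by parity, and derivations act from the left. The contraction $\iota_v$ has parity opposite to that of $v$, and $L_v=[\iota_v,\delta]$. We write $\iota_\alpha$ for the contraction with $D_\alpha$, and $\Lambda$ for the algebra generated by the $\e^\alpha$. The Euler field of a graded manifold multiplies each coordinate by its degree.

\subsection{The two-form of an operator}

Let $N=T^*[1]M$ be the graded manifold with coordinates $u^i$ of degree $0$ and odd coordinates $\theta_i$ of degree $1$. We denote them collectively by $z^A$, and put $\sigma=\delta\theta_i\,\delta u^i$. Changes of the dependent variables are exactly the degree-preserving transformations of $N$ which preserve $\sigma$. A skew-adjoint operator \eqref{P} defines the functional $S=\frac12\int\theta_iP^{ij}\theta_j\,dx$ and the odd evolutionary vector field
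$$
Qu^i=P^{ij}\theta_j,\qquad Q\theta_i=\delta S/\delta u^i ,
$$
so that $\delta S=\int\iota_Q\sigma\,dx$. The operator is Hamiltonian if and only if $Q^2=0$, see e.g.\ \cite{CCS}. On functions on $N$ we have $Q=z^A_\alpha Q^\alpha_A$, where the $Q^\alpha_A$ are vector fields on $N$. The coefficient of $D_\alpha\theta_j$ is
\begin{equation}\label{Aj}
Q^{j\alpha}=g^{sj\alpha}\frac{\d}{\d u^s}-b^{jk\alpha}_s\theta_k\frac{\d}{\d\theta_s}.
\end{equation}

\begin{lemma}\label{first}
The relation
\begin{equation}\label{star}
\iota_Q\sigma=-\iota_\alpha\sigma^\alpha
\end{equation}
is a bijection between skew-adjoint operators \eqref{P} and $d$-tuples of closed two-forms $\sigma^\alpha$ of degree $2$ on $N$. At $\theta=0$ one has $\sigma^\alpha=-\frac12g^{ij\alpha}\delta\theta_i\delta\theta_j$.
\end{lemma}

\prf{}
The functionals $S$ are exactly the integrals $\int\iota_\alpha\lambda^\alpha dx$ with one-forms $\lambda^\alpha$ of degree $2$ on $N$. Given $P$, one can take
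$\lambda^\alpha=-\frac12g^{ij\alpha}\theta_i\delta\theta_j+\frac12b^{ij\alpha}_k\theta_i\theta_j\delta u^k$. Put $\sigma^\alpha=\delta\lambda^\alpha$. Every closed form of positive degree is exact, by contraction with the Euler field, so all tuples $\sigma^\alpha$ arise. Cartan's formula $\iota_\alpha\sigma^\alpha=D_\alpha\lambda^\alpha-\delta\iota_\alpha\lambda^\alpha$ gives \eqref{star} modulo total derivatives. Neither side contains derivatives of $\delta z^A$, so \eqref{star} holds exactly. It determines $Q$ and $\sigma^\alpha$ through each other.
\eop

\begin{lemma}\label{descent}
Let $P$ be Hamiltonian. There is a unique two-form $\Omega_P$ on $N$ with coefficients in $\Lambda$ such that
\begin{equation}\label{R}
[\Omega_P]=\sigma,\qquad \iota_Q\Omega_P=\e^\alpha\iota_\alpha\Omega_P .
\end{equation}
It is closed, has degree $d+1$, and $[\e^\alpha\Omega_P]=\sigma^\alpha$. Moreover, $TN\otimes\Lambda$ is the direct sum of $TN$ and the bundle of null fields of $\Omega_P$. The latter is generated over $\Lambda$ by the fields $Q^\alpha_A\pm\e^\alpha\d/\d z^A$, with signs depending only on the parity of $z^A$.
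\end{lemma}

\prf{}
Write $\Omega_P=\Omega_0+\dots+\Omega_d$, where $\Omega_k$ has degree $d-k$ in $\e$. Then \eqref{R} reads $\iota_Q\Omega_k=\e^\alpha\iota_\alpha\Omega_{k+1}$. The map $\e^\alpha\iota_\alpha$ is injective on two-forms on $N$ of degree less than $d$ in $\e$. This gives uniqueness.

For existence put $d_H=\e^\alpha D_\alpha=[\e^\alpha\iota_\alpha,\delta]$. The operators $\delta$, $d_H$, $L_Q$ anticommute and square to zero. We use the algebraic Poincar\'e lemma \cite{Anderson,BBH}: a $d_H$-closed form on the jet space, of positive degree in the differentials $\delta z$ and of degree less than $d$ in $\e$, is $d_H$-exact. Call the number of $x$-derivatives the weight; both $d_H$ and $L_Q$ raise it by one.

Let $\Omega_0=\sigma\,\vol$, and define $\Omega_1$ by $[\e^\alpha\Omega_1]=\sigma^\alpha$. By \eqref{star}, $\iota_Q\Omega_0=\e^\alpha\iota_\alpha\Omega_1$, hence $L_Q\Omega_0=d_H\Omega_1$. Suppose that $k\ge1$, that $\Omega_k$ is closed and of weight zero, and that $L_Q\Omega_{k-1}=d_H\Omega_k$. Then $d_HL_Q\Omega_k=-L_Q^2\Omega_{k-1}=0$. Therefore $L_Q\Omega_k=d_H\Omega_{k+1}$, where $\Omega_{k+1}$ has weight zero and so is a form on $N$; for $k=d$ it is zero. The form $\delta\Omega_{k+1}$ is $d_H$-closed, hence $d_H$-exact. Having weight zero, it vanishes. This completes the induction.

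We have obtained a closed form with $(L_Q-d_H)\Omega_P=0$. Thus the one-form $(\iota_Q-\e^\alpha\iota_\alpha)\Omega_P$ is $\delta$-closed. It can be written as $z^A_\alpha\phi^\alpha_A$ with one-forms $\phi^\alpha_A$ on $N$, and the terms of its differential which contain $\delta z^A_\alpha$ show that $\phi^\alpha_A=0$. This proves \eqref{R}, and says that $Q^\alpha_A\pm\e^\alpha\d/\d z^A$ are null fields. Modulo these fields the $\e$'s can be removed one by one from any element of $TN\otimes\Lambda$. No non-zero element of $TN$ is null, since $[\Omega_P]=\sigma$ is non-degenerate.
\eop

Let $\pr:TN\otimes\Lambda\to TN$ be the projection along the null fields. Then
\begin{equation}\label{pr}
\Omega_P(v,v')=\Omega_P(\pr\,v,\pr\,v'),\qquad
\pr\Big(\e^\alpha\frac{\d}{\d\theta_j}\Big)=\pm Q^{j\alpha}.
\end{equation}

\subsection{The operator of a two-form}

Let $X$ be the graded manifold with coordinates $z=(s,c)$, and let $\Omega$ satisfy (A1) and (A3). We do not require (A2) yet, so $(X,\Omega)$ may also be $(N,\Omega_P)$. Let $\cM_X$ be the finite-dimensional supermanifold whose coordinates are the coefficients of
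$$
\bz^A=z^A+z^A_{(\alpha)}\e^\alpha+\sum_{\alpha<\beta}z^A_{(\alpha\beta)}\e^\alpha\e^\beta+\dots
$$
Degrees are assigned so that $\bz^A$ has the degree of $z^A$. The coefficients $c^a_{(\alpha)}$ have degree $0$ and are denoted by $y^a_\alpha$. We regard $X$ as the submanifold $\bz=z$, and identify the tangent space $T_0\cM_X$ with $T_0X\otimes\Lambda$.

Substituting $\bz$ for $z$, and using Taylor's formula in $s$, we get a closed two-form $\Omega(\bz)$ on $\cM_X$ with coefficients in $\Lambda$. Its top coefficient $[\Omega(\bz)]$ has degree $1$. The pairing $[ff']$ on $\Lambda$ is non-degenerate, so the kernel of $[\Omega(\bz)]$ at the origin is the space of null vectors of $\Omega$. A \emph{slice} is a graded submanifold of $\cM_X$ through the origin which is complementary to this kernel.

\begin{lemma}\label{reduction}
Every slice $N$ is of the form $T^*[1]M$, and the restriction of $\Omega(\bz)$ to $N$ is the form $\Omega_P$ of a Hamiltonian operator $P$ on $M$. There is a degree-preserving submersion $p:\cM_X\to N$, identical on $N$, such that $\Omega(\bz)=p^*\Omega_P$. Different slices give equivalent operators.
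\end{lemma}

\prf{}
A null field $v$ defines a vector field $\tilde v$ on $\cM_X$ by $\tilde v\,\bz^A=v^A(\bz,\e)$. It satisfies $\iota_{\tilde v}\Omega(\bz)=0$ and $\tilde v(0)=v(0)$. By (A3) we can choose such fields so that their values at the origin form a basis of the kernel. On a complement to them $[\Omega(\bz)]$ is non-degenerate, at the origin and hence nearby. So these fields span the kernel of $[\Omega(\bz)]$ in a neighbourhood of the origin. This distribution is involutive and is preserved by the Euler field. By the Frobenius theorem for supermanifolds \cite{DM}, projection along its leaves is a submersion $p:\cM_X\to N$, and $p$ respects the Euler fields. All coefficients of $\Omega(\bz)$ are closed and are annihilated by the distribution. Hence $\Omega(\bz)=p^*\Omega_N$, where $\Omega_N$ is the restriction to $N$.

The form $\sigma=[\Omega_N]$ is non-degenerate and pairs degree $j$ with degree $1-j$. No coordinate has degree greater than $1$, so $N$ has coordinates of degrees $0$ and $1$ only. The contraction of $\sigma$ with the Euler field can then be written as $\theta_i\delta u^i$, which identifies $N$ with $T^*[1]M$. By Lemma \ref{first}, the forms $\sigma^\alpha=[\e^\alpha\Omega_N]$ define an operator $P$ and a vector field $Q$.

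Define an evolutionary vector field $\tilde Q$ on the jets of $\cM_X$ by $\tilde Q\bz=\e^\alpha D_\alpha\bz$. Clearly $\tilde Q^2=0$ and
\begin{equation}\label{Qt}
\iota_{\tilde Q}\Omega(\bz)=\e^\alpha\iota_\alpha\Omega(\bz).
\end{equation}
The top coefficient of \eqref{Qt} is $\iota_{\tilde Q}p^*\sigma=-\iota_\alpha p^*\sigma^\alpha$. Compare this with \eqref{star}. Since $\sigma$ is non-degenerate and $p$ is a submersion, $\tilde Qp^*=p^*Q$. Therefore $Q^2=0$, and $P$ is Hamiltonian. Now \eqref{Qt} shows that $\Omega_N$ satisfies \eqref{R}, so $\Omega_N=\Omega_P$. Finally, $p$ maps any other slice isomorphically onto $N$, preserving degrees and the forms $\sigma$, $\sigma^\alpha$.
\eop

\subsection{The correspondence}

\prf{ of Theorem \ref{main}}

\noindent{\bf (a)}. \emph{An operator gives an admissible form.}

\noindent
Let $P$ have corank $r$ at ${\bf u}_0$, and let $I\subset T_{{\bf u}_0}M$ be the span of the images of the metrics. Choose an $r$-dimensional submanifold $\Sigma$ through ${\bf u}_0$, complementary to $I$, with coordinates $s$. Let $X\subset N$ be the union of the fibres over $\Sigma$, put $c=\theta$, and let $\Omega$ be the restriction of $\Omega_P$ to $X$.

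Condition (A1) is clear. At the origin, $[\e^\alpha\omega_{ab}]$ are the metrics of $P$, and $[h]$ is the pairing of covectors with vectors tangent to $\Sigma$. The common kernel of the metrics is the annihilator of $I$, which gives (A2).

By \eqref{Aj} and \eqref{pr}, the bundle map $\pr:TX\otimes\Lambda\to TN|_X$ is surjective at the origin. Hence it is surjective nearby, and its kernel is a subbundle. By \eqref{pr}, sections of this subbundle are null fields of $\Omega$. Conversely, if $v$ is a null vector of $\Omega$, then $\sigma(\pr\,v,\pr\,v')=0$ for all $v'\in T_0X\otimes\Lambda$, so $\pr\,v=0$. This proves (A3).

\medskip
\noindent{\bf (b)}. \emph{Every admissible form arises in this way.}

\noindent
At the origin of $\cM_X$,
$$
[\Omega(\bz)]=\delta c^a\big([h_{a\mu}]\,\delta s^\mu-[\e^\alpha\omega_{ab}]\,\delta y^b_\alpha\big).
$$
By (A2), there is a linear slice $N$ spanned by all directions $c$, all directions $s$, and $n-r$ directions $y$. Lemma \ref{reduction} gives an $n$-component operator $P$. Its metrics at the origin are $[\e^\alpha\omega_{ab}]$, so its corank is $r$. The submanifold $X\subset N$ is the union of the fibres over $\Sigma=\{y=0\}$, and $\Sigma$ is complementary to $I$ by (A2). The restriction of $\Omega_P$ to $X$ is $\Omega$.

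\medskip
\noindent{\bf (c)}. \emph{The form constructed in (a) determines the operator.}

\noindent
Apply Lemma \ref{reduction} to $(N,\Omega_P)$. By Lemma \ref{descent}, $N$ itself is a slice in $\cM_N$, and it gives back $P$. A slice in $\cM_X\subset\cM_N$ has the same dimension as $N$ and carries a non-degenerate form, so it is also a slice in $\cM_N$. Hence the operator of $\Omega$ is equivalent to $P$.

\medskip
\noindent{\bf (d)}. \emph{The two notions of equivalence agree.}

\noindent
Applied to $\bz$, a substitution \eqref{subst} gives a degree-preserving automorphism of $\cM_X$ which fixes the origin. It maps slices to slices, so equivalent forms give equivalent operators.

It remains to show that the choices made in (a) change $\Omega$ by a substitution \eqref{subst}. This is clear for the choice of coordinates. To change $\Sigma$, restrict the projection $p:\cM_N\to N$ to the submanifold $\bz=(s,\,c+y_\alpha\e^\alpha)$ of $\cM_X$. Since $p$ preserves degrees, it takes the form
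\begin{equation}\label{p}
{\bf u}=p(s,y),\qquad \theta=A(s,y)\,c,\qquad A(0,0)=1 .
\end{equation}
The differential of $p$ at the origin is $\pr$. Thus $p(s,y)$ is a submersion which maps the $y$-directions onto $I$. Lift a second submanifold $\Sigma'$ to the space $(s,y)$, through the origin. As $\Sigma'$ is complementary to $I$, the lift is a graph $y=y(s)$. Over this graph, \eqref{p} is an isomorphism from $X$ to the union of the fibres over $\Sigma'$. It pulls $\Omega_P$ back to the form obtained from $\Omega$ by the substitution $c\to c+y_\alpha(s)\e^\alpha$.
\eop

\section{Transitive operators}\label{sec_trans}

\prf{ of Theorem \ref{trans}}

Put $r=0$ in Theorem \ref{main}. Then \eqref{subst} is the linear action of $GL(n)$, and (A1), (A2) are conditions 1, 2.

\medskip
\noindent{\bf (a)}. \emph{Condition (A3) is equivalent to condition 3.}

\noindent
Null fields are solutions of $v^b\omega_{ab}=0$, and split into homogeneous components. By condition 2 there are no null vectors of degree $0$ in $\e$, and those of degree $1$ form a space $\mathfrak k$ of dimension $n(d-1)$. Every vector of degree at least $2$ is null. So (A3) says that the null vectors of degrees $1$ and $2$ extend to null fields.

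The part of lowest order in $c$ of a null field is a null vector with coefficients depending on $c$. It follows that
$$
\dim\ker\omega^{(1)}\le n(d-1),\qquad \dim\ker\omega^{(2)}\le n\tbinom d2+n\cdot n(d-1).
$$
The first inequality is an equality if and only if all of $\mathfrak k$ extends. If it does, then multiplying the extensions by the $c^a$ gives $n\cdot n(d-1)$ independent null fields of degree $2$ which vanish at the origin. In that case the second inequality is an equality if and only if all null vectors of degree $2$ extend. Subtracting these dimensions from $n(n+d)$ and $n\binom{n+d}2$ gives the ranks in condition 3.

\medskip
\noindent{\bf (b)}. \emph{Formula \eqref{formula}.}

\noindent
Restrict the identity $p^*\Omega_P=\Omega(\bz)$ to $\bz=c+y_\alpha\e^\alpha$. Note that $\d g^\alpha_{ab}/\d y^e_\beta=[\e^\alpha\e^\beta\d_e\omega_{ab}]$, evaluated at $c=y_\gamma\e^\gamma$. Omitting the terms in $\delta y\,\delta y$, we get
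$$
p^*\sigma=-\delta c^a g^\alpha_{ab}\,\delta y^b_\alpha,\qquad
p^*\sigma^\alpha=-\tfrac12g^\alpha_{ab}\,\delta c^a\delta c^b+\frac{\d g^\alpha_{ab}}{\d y^e_\beta}\,\delta c^a\,\delta y^b_\beta\,c^e .
$$
Contracting the first relation with the Euler field gives $\theta_i\delta u^i=-c^a\vt_a$. Thus $\vt_a=\vt_{ai}du^i$ and $\theta_i=-c^a\vt_{ai}$. Now pull back \eqref{star} and take the coefficient of $\delta c^a$. On the left we get $-\vt_{ai}Qu^i=\vt_{ai}P^{ij}(\vt_{bj}c^b)$. On the right we get
$$
g^\alpha_{ab}D_\alpha c^b-\frac{\d g^\alpha_{ab}}{\d y^e_\beta}D_\alpha(y^b_\beta)\,c^e .
$$
This is \eqref{formula}. For fixed $y$, the map \eqref{p} identifies the space of $c$ with the fibre over $p(y)$. This proves the last statement of the theorem.
\eop

\prf{ of Theorem \ref{cons}}

1. Use \eqref{formula} on a linear subspace of the space of matrices. Both $\vt_{ai}$ and the right-hand side are polynomial there.

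2. By \eqref{Aj} and \eqref{pr},
$$
[\e^\alpha\e^\beta\omega_{ij}]=\pm\sigma(Q^{i\alpha},Q^{j\beta})=\pm T^{ijk\alpha\beta}\theta_k .
$$
So the value of $T$ at a point is the part linear in $c$ of the matrix $\omega$ of that point. In particular $T$ is a tensor, and it vanishes for operators equivalent to constant ones. At the point $p(y)$ this linear part is given by the derivatives $\d g^\alpha_{ab}/\d y^e_\beta$. If $T=0$, the $g^\alpha_{ab}(y)$ are constant, and by \eqref{formula} so is $P$ in the coordinates $u_a=g^\alpha_{ab}y^b_\alpha$.

3. The derivative $\d g^\alpha_{ae}/\d y^b_\beta$ is skew in $\alpha,\beta$. Hence for $y=\nabla Y$ formula \eqref{formula} reads $\vt P\vt^T=g^\alpha D_\alpha$. A variation $Y'$ of $Y$ produces a variation ${\bf u}'$ with $\vt{\bf u}'=g^\alpha D_\alpha Y'$, that is, ${\bf u}'=P\vt^TY'$. So the variational derivative of $\int h\,dx$ with respect to $Y$ is $-\vt Ph_{\bf u}$. Since the $\pi_a$ are null Lagrangians, the variational derivative of $\int\pi_aY^a_t\,dx\,dt$ is $-g^\alpha D_\alpha Y_t=-\vt{\bf u}_t$. The Euler-Lagrange equations are therefore $\vt({\bf u}_t-Ph_{\bf u})=0$.
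\eop

\begin{remark}
If $g^1$ is invertible, one can take the subspace $y_2=\dots=y_d=0$. On it $g^1$ and $\vt_{ai}$ are constant and the other metrics are affine. This recovers the linearity in Theorem \ref{old}. In 2D the entries of $\omega$ are linear forms, and condition 1 says that $T$ defines a linear Killing tensor, as in \cite{FLS}.
\end{remark}

\section{Classification results}\label{sec_class}

In this section $P$ is transitive, $n\ge3$, and $\operatorname{rank}g(\xi)\le2$ everywhere. For $n=3$ the last condition just means that $P$ is degenerate. By \eqref{R} and \eqref{formula}, linear changes of the independent variables allow us to make linear changes of the $\e^\alpha$ and to multiply $\Omega$ by a non-zero constant.

\subsection{Reduction to one null Lagrangian}

\begin{lemma}\label{one}
There are linear coordinates $c^0=\varphi,c^1,\dots,c^{n-1}$ and an element $\pi\in\Lambda^d(c,\e)$ such that $\Omega=-\delta\varphi\,\delta\pi$.
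\end{lemma}

\prf{}
A linear system of quadratic forms of rank at most two either involves only two variables, or has a common linear factor. By transitivity the second alternative holds. So $g^\alpha(y)=\ell(y)\mu^\alpha(y)$, where the factor $\ell$ is unique up to scale, hence real, and is smooth at generic $y$. Move the base point to such a $y$, and put $U=\ker\ell$. The restrictions of the $\mu^\alpha$ span $U^*$, which has dimension at least two.

Fix $e$, and let $t^{\alpha\beta}_{ab}=\d g^\alpha_{ab}/\d y^e_\beta$. This is a skew form on the space of vectors $k^a_\alpha\e^\alpha$. Extend $k\in\mathfrak k$ to a null field $\hat k$, multiply the equation $\hat k^b\omega_{ab}=0$ by $k'^a$ with $k'\in\mathfrak k$, and take the part linear in $c$. We find that $t$ vanishes on $\mathfrak k$. Among the vectors with values in $U$, the space $\mathfrak k$ cuts out the hyperplane $\mu^\alpha(k_\alpha)=0$. Hence, on $U$,
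$$
t^{\alpha\beta}_{ij}=\mu^\alpha_i\nu^\beta_j-\mu^\beta_j\nu^\alpha_i
$$
for some $\nu$. Since $t$ is skew in $\alpha,\beta$, the covectors $\xi_\alpha\mu^\alpha$ and $\xi_\alpha\nu^\alpha$ on $U$ are dependent for every $\xi$. As $\mu$ has rank at least two, $\nu$ is a constant multiple of $\mu$. So $t$ vanishes on $U$.

This means that the derivatives of $\ell$ vanish on $U$, so $U$ does not depend on $y$. Then $g^\alpha(y)$ vanishes on $U\times U$ for all $y$, and so does $\omega$. Taking $\varphi=\ell$, we see that $\Omega$ is divisible by $\delta\varphi$. The quotient is a closed one-form, hence exact.
\eop

From now on $i,j,k$ run over $1,\dots,n-1$, unless stated otherwise. Put $\beta_i=\d_i\pi$ and $\gamma=\d_0\pi$, and let $J$ be the ideal generated by the $\beta_i$. Terms of $\pi$ proportional to $\vol$ are irrelevant. Transitivity means that the $\beta_i$ are linearly independent at $c=0$. The equations for null fields are
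$$
v^0\beta_i=0,\qquad 2v^0\gamma+v^i\beta_i=0 .
$$
If $f\in\Lambda$ annihilates all $\beta_i|_{c=0}$, then $f\gamma|_{c=0}$ is a multiple of $\vol$, so $f$ is the component $v^0$ of a null vector. Hence (A3) implies the first of the following conditions, and follows from the two together:
\begin{itemize}
\item[(B1)] every such $f$ is the value at $c=0$ of some $\hat f$ with $\hat f\beta_i=0$ and $\hat f\gamma\in J$;
\item[(B2)] every relation $v^i\beta_i=0$ which holds at $c=0$ extends to all $c$.
\end{itemize}
We shall also use the identity $\d_a\beta(a)=0$, where $a\in U$, $\d_a=a^i\d_i$ and $\beta(a)=a^i\beta_i$.

\subsection{Three-component case}

Here we find the normal forms of $\pi$ for Theorem \ref{three}. We can assume that $\beta_1=\e^2\e^3\cdots\e^d$ and $\beta_2=-\e^1\e^3\cdots\e^d$ at $c=0$. By (B1), each $\e^j$ with $j\ge3$ extends to a linear form $\eta^j$ which annihilates $\beta_1$ and $\beta_2$, and
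\begin{equation}\label{eta}
\eta^j\gamma\in J,\qquad j=3,\dots,d .
\end{equation}
Therefore $\beta_1=\zeta^2\Theta$ and $\beta_2=-\zeta^1\Theta$, where $\Theta=\eta^3\cdots\eta^d$ and $\zeta^i-\e^i$ is linear in $c$. The identity $\d_a\beta(a)=0$ says that $\d_a$ annihilates each linear factor of $\beta(a)$. This gives
$$
\eta^j=\e^j+t^j\varphi,\qquad \zeta^i=\e^i+\lambda c^i+b^i\varphi
$$
with constants $t^j,\lambda,b^i$. If $t\ne0$, we can make $t=(1,0,\dots,0)$. The $\beta_i$ determine $\pi$ up to a term $\varphi\chi$, with $\chi\in\Lambda^{d-1}(\e)$.

\medskip
\noindent{\bf Case $\lambda\ne0$.} We can take $\zeta^i=\e^i+c^i$ and $\pi=\zeta^1\zeta^2\Theta+\varphi\chi$. Since $\eta^j\d_0\Theta=t^j\Theta$, condition \eqref{eta} becomes $\eta^j\chi\in J$. The algebra generated by $\e$ and $\varphi$ meets the ideal $(\zeta^1,\zeta^2)$ only in zero. So $\e^j\chi=0$ and $t^j\chi=0$. According to whether $t=0$ or $t\neq0$, we arrive at
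\begin{align}
\pi&=\big(\zeta^1\zeta^2+\tfrac\kappa2\varphi\e^2\big)\,\e^3\cdots\e^d,\label{n1}\\
\pi&=\zeta^1\zeta^2(\e^3+\varphi)\,\e^4\cdots\e^d.\label{n2}
\end{align}

\noindent{\bf Case $\lambda=0$.} Now $\pi=(c^1\zeta^2-c^2\zeta^1)\Theta+\varphi\chi$. By shifts $c^i\to c^i+\mathrm{const}\cdot\varphi$ we can make $\chi$ divisible by $\e^1\e^2$; for $d=2$ this means $\chi=0$.

If $t=0$ and $b=0$, then $\omega$ does not depend on $c$, and $P$ is constant. If $t=0$ and $b\ne0$, linear changes of $(\e^1,\e^2)$, $(c^1,c^2)$ and $(\e^3,\dots,\e^d)$ give
\begin{equation}\label{n3}
\pi=\big((c^1(\e^2+\varphi)-c^2\e^1)\,\e^3+\tfrac\kappa2\varphi\e^1\e^2\big)\,\e^4\cdots\e^d ,
\end{equation}
where for $d=2$ the factor $\e^3$ and the term with $\kappa$ are omitted.

If $t\ne0$, we first replace $\zeta^i$ by $\zeta^i-b^i\eta^3=\e^i-b^i\e^3$ and take this as the new $\e^i$. Then we normalise $\chi$ as above. For $j\geq4$, condition \eqref{eta} reads $\e^j\chi\in J$. This is a multiple of $\vol$, and $\eta^3$ annihilates $J$ but not $\vol$. Hence $\e^j\chi=0$, and
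\begin{equation}\label{n4}
\pi=\big((c^1\e^2-c^2\e^1)(\e^3+\varphi)+\kappa\varphi\e^1\e^2\big)\,\e^4\cdots\e^d .
\end{equation}

Conversely, in the basis $\zeta,\eta,c$ the forms $\beta_i$ do not contain $c$. So (B2) holds, and (B1) reduces to \eqref{eta} together with $\zeta^1\zeta^2\gamma\in J$. These inclusions are immediate for \eqref{n1}--\eqref{n4}.

\subsection{Four-component case}

Let $n=4$ and $d=3$. Put $e_i(\e)=\frac12\epsilon_{ijk}\e^j\e^k$, and choose the $c^i$ so that $\beta_i=e_i(\e)$ at $c=0$. Then
$$
\beta_i=e_i(\zeta)+B_{ik}\zeta^k+q_i ,
$$
where $\zeta^k-\e^k$ and $B_{ik}$ are linear in $c$, and the $q_i$ are quadratic in $c$. The choice of $\zeta$ absorbs the skew part of $B$, so we can take $B$ symmetric.

By (B1), there are elements $\hat f_j=e_j(\zeta)+B'_{jk}\zeta^k+q'_j$ of the same type with $\hat f_j\beta_i=0$. The terms linear in $c$ give $B'=-B$, and the quadratic terms give
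\begin{equation}\label{quad}
e_jq_i+q'_je_i+B_{jk}B_{il}\,\zeta^k\zeta^l=0 .
\end{equation}
Contract \eqref{quad} with $a^ia^j$, and evaluate the resulting two-form in $\zeta$ on a pair of vectors $a,a'$. The first two terms drop out, leaving $B(a,a)B(a,a')=0$. Thus the linear form $B(a,a)$ is proportional to all its derivatives in $a$. Hence $B=\psi H$, where $\psi$ is a linear form in $c$ and $H$ is a real symmetric matrix. The last term of \eqref{quad} now vanishes, and taking $i\ne j$ we get $q_i=0$.

Write $\d_a\zeta=Ca$ and $\psi(a)=\d_a\psi$ for $a\in U$. The identity $\d_a\beta(a)=0$ splits into
$$
\det(a,Ca,\cdot\,)+\psi(a)H(a,\cdot\,)=0,\qquad \psi\,H(a,Ca)=0 .
$$
Evaluating the first relation on $a$ shows that either $B=0$ or $\psi$ is a multiple of $\varphi$. In both cases $Ca$ is parallel to $a$, so $C=\lambda$ is a scalar. The second relation becomes $\lambda B=0$.

\medskip
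\noindent{\bf Case $\lambda\ne0$.} Here $B=0$. After linear changes of variables,
\begin{equation}\label{n5}
\pi=\zeta^1\zeta^2\zeta^3+\tfrac\kappa2\varphi\e^2\e^3,\qquad\zeta^i=\e^i+c^i .
\end{equation}
Condition (B2) holds as before, and (B1) holds because $\hat f=\zeta^i\zeta^j$ lies in $J$.

\medskip
\noindent{\bf Case $\lambda=0$.} The $\beta_i$ depend on $\e$ and $\varphi$ only. A term $\varphi\chi$ can be removed by shifts of the $c^i$, so
\begin{equation}\label{n6}
\pi=c^i\beta_i,\qquad \beta_i=e_i(\e)+\varphi\,\chi_i(\e)
\end{equation}
with linear forms $\chi_i$. These can be arbitrary. Indeed, $\varphi e_i=\varphi\beta_i$, so a relation $v^ie_i=0$ can be corrected by multiples of $\varphi$; this is (B2). Next, $J$ contains all polynomials in $\e,\varphi$ of degree at least $3$. For quadratic $f(\e)$ there is a unique linear $\xi(\e)$ such that $\hat f=f+\varphi\xi$ annihilates the $\beta_i$. Then $\hat f\gamma=-\hat fc^i\chi_i\in J$, which gives (B1).

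\subsection{The operators}

\prf{ of Theorems \ref{three} and \ref{four}}

It remains to insert \eqref{n1}--\eqref{n4}, \eqref{n5} and \eqref{n6} into \eqref{formula}, with $\pi_0=\pi$ and $\pi_i=0$. A factor $\e^j$ in $\pi$ means that $P$ does not involve $x^j$. Write $v_\alpha=y^0_\alpha$ and $X^i_\alpha=y^i_\alpha$, and put $G^\alpha_i=\d\pi/\d X^i_\alpha$. Then
$$
\vt_0=d\pi+\frac{\d\pi}{\d v_\alpha}\,dv_\alpha,\qquad \vt_i=G_i^\alpha\,dv_\alpha .
$$

For \eqref{n1} and \eqref{n5}, $\pi=\Delta+\frac\kappa2v_1$, where $\Delta=\det(1+X)$. Here $\vt_0=d\rho$ with $\rho=\Delta+\kappa v_1$. The right-hand side of \eqref{formula} has the entries $\kappa D_1$, $G^\alpha_iD_\alpha$ and $-G^\alpha_iG^\beta_jw_{\alpha\beta}/\Delta$ in positions $00$, $i0$ and $ij$. This gives \eqref{gas}.

For \eqref{n2}, $\pi=\det Z$, where $Z=1+y$ and the row $v$ is placed last. Let $m$ be $\det Z$ times the last row of $Z$. Then $\vt_a=(Z^{-1})^\alpha_a\,dm_\alpha$, and \eqref{formula} gives \eqref{vect}.

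For \eqref{n3}, $\pi=X^1_1(1+v_2)-X^1_2v_1+X^2_2+\frac\kappa2v_3$. Take the subspace on which only $v_1$, $v_2$ and $X^2_2=\rho$ are non-zero. Renaming $1+v_2$ as $v_2$, we get case 3 of Theorem \ref{three}.

For \eqref{n4}, $\pi=(1+v_3)(X^1_1+X^2_2)-v_1X^1_3-v_2X^2_3+\kappa v_3$. The subspace on which only $v_1$, $v_2$ and $X^1_1=\rho-\kappa$ are non-zero gives case 4.

For \eqref{n6}, $\pi=X^i_\alpha G^\alpha_i(v)$ with $G$ as in Theorem \ref{four}. The entries of \eqref{formula} in positions $ij$ vanish, and those in positions $i0$ are $G^\alpha_iD_\alpha-F_i^{\alpha\beta}D_\alpha(v_\beta)$. Use the coordinates $\rho=\pi$ and $v$. The covector $d\rho$ is isotropic for all metrics, so $P^{\rho\rho}=0$ by skew-adjointness. This gives \eqref{F}.
\eop

\begin{remark}
The deformation \eqref{gas} is non-trivial. For $\kappa=0$ the form $\pi$ is a product of linear forms modulo $\vol$, and this property is invariant. If \eqref{n5} had it, the $\beta_i$ would force the product to be $\zeta^1\zeta^2\zeta^3$, so $\kappa=0$. The same argument applies to \eqref{n1}.

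The example also shows that the second rank condition of Theorem \ref{trans} does not follow from the first. The form $\pi=\zeta^1\cdots\zeta^d+\frac\kappa2\varphi\e^2\cdots\e^d$ satisfies the first for every $d$, but violates (B1) when $\kappa\ne0$ and $d\ge4$. This agrees with a direct check of the Jacobi identity for \eqref{gas}: the only new term is proportional to $\kappa\,\iota_{\d/\d x^1}(w\wedge w)$, which vanishes identically just for $d\le3$.
\end{remark}

\section{An operator which is not linear}\label{sec_nonlin}

\prf{ of Theorem \ref{nonlin}}

For covectors $a,c$ at a point of $M$, and $\xi\in\R^d$, put
$$
a\circ_\xi c=\xi_\alpha b^{ij\alpha}_ka_ic_j\,du^k,\qquad R_c(\xi)a=L_a(\xi)c=a\circ_\xi c .
$$
The non-tensorial part of the transformation law of $b^{ij\alpha}_k$ is contracted with $g^{is\alpha}$. Hence the restriction of $R_c(\eta)$ to $\ker g(\eta)$ does not depend on the coordinates. For our operator at $v=0$, this kernel contains the covectors $a^\gamma dv_\gamma$ with $a\cdot\eta=0$, and on them $R_c(\eta)a=-c_\rho\,a\times\eta$. So, in any coordinates, the operators $R_c(\eta)$ have a common complex eigenvector, with eigenvalue
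\begin{equation}\label{ev}
\lambda(c)=\sqrt{-1}\,c_\rho|\eta| .
\end{equation}

Suppose that the $b^{ij\alpha}_k$ are constant in some coordinates. Then the Jacobi identity \cite{Mokhov2} includes the relations
$$
(a\circ_\eta b)\circ_\eta c=(a\circ_\eta c)\circ_\eta b,
$$
$$
a\circ_\xi(b\circ_\eta c)-(a\circ_\xi b)\circ_\eta c=b\circ_\eta(a\circ_\xi c)-(b\circ_\eta a)\circ_\xi c .
$$
The first says that the $R_c(\eta)$ commute for fixed $\eta$. The second, with $a=c$, reads
$$
[L_c(\xi),R_c(\eta)]=R_{c\circ_\xi c}(\eta)-R_c(\xi)R_c(\eta).
$$
Near a generic $\eta$, the joint eigenvalues $\lambda_j(c)$ of the $R_c(\eta)$ are smooth in $\eta$ and have constant multiplicities $m_j$. Multiply the last relation by a polynomial $f(R_c(\eta))$ and take the trace. The commutator drops out. The last term gives the derivative along $\xi$ of $\operatorname{tr}\Phi(R_c(\eta))$, where $\Phi'(t)=tf(t)$. Thus
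$$
\sum_jm_jf(\lambda_j(c))\big(\lambda_j(c\circ_\xi c)-\lambda_j(c)\,\d_\xi\lambda_j(c)\big)=0 ,
$$
where $\d_\xi=\xi_\alpha\d/\d\eta_\alpha$. For generic $c$ the numbers $\lambda_j(c)$ are distinct, so every bracket in this sum vanishes. For the eigenvalue \eqref{ev} this means
$$
\sqrt{-1}\,(c\circ_\xi c)_\rho|\eta|=-c_\rho^2\;\xi\cdot\eta .
$$
The left-hand side is imaginary, while the right-hand side is real and generically non-zero. This is a contradiction.
\eop

\section{Concluding remarks}

We have reduced the local classification of Hamiltonian operators of Dubrovin-Novikov type, degenerate or not, to that of admissible two-forms. In the transitive case this is a problem about the orbits of $GL(n)$ on an explicit algebraic variety. Several questions remain.

\begin{enumerate}
\item We have not enumerated these orbits for general $n$. A list cannot be expected, since the constant operators already contain the classification of $d$-tuples of quadratic forms. It would be natural to ask instead for the irreducible components of the variety, and for the component which contains magnetohydrodynamics.

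\item In corank one, admissible forms depend on functions of a single variable. A complete list of operators with the symbol of adiabatic gas dynamics should be within reach.

\item By Theorem \ref{cons}, every transitive operator attaches a first order Lagrangian to each Hamiltonian density. This may help in the search for integrable Hamiltonians, as it does for the generalised gas dynamics considered in \cite{Sav2}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AKSZ} M. Alexandrov, M. Kontsevich, A. Schwarz and O. Zaboronsky, The geometry of the master equation and topological quantum field theory, Int. J. Mod. Phys. A {\bf 12} (1997) 1405--1429.

\bibitem{AG} K.B. Alkalaev and M. Grigoriev, Frame-like Lagrangians and presymplectic AKSZ-type sigma models, Int. J. Mod. Phys. A {\bf 29} (2014) 1450103.

\bibitem{Anderson} I.M. Anderson, The variational bicomplex, Utah State University (1989), Chapter 4.

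\bibitem{BBH} G. Barnich, F. Brandt and M. Henneaux, Local BRST cohomology in gauge theories, Phys. Rep. {\bf 338} (2000) 439--569, Section 4.

\bibitem{Bog} O.I. Bogoyavlenskij, Tensor invariants of the Poisson brackets of hydrodynamic type, Commun. Math. Phys. {\bf 277} (2008) 369--384.

\bibitem{CCS} G. Carlet, M. Casati and S. Shadrin, Poisson cohomology of scalar multidimensional Dubrovin-Novikov brackets, J. Geom. Phys. {\bf 114} (2017) 404--419.

\bibitem{DM} P. Deligne and J.W. Morgan, Notes on supersymmetry (following Joseph Bernstein), in: Quantum fields and strings: a course for mathematicians, Vol. 1, AMS (1999) 41--97.

\bibitem{DGG} I. Dneprov, M. Grigoriev and V. Gritzaenko, Presymplectic minimal models of local gauge theories, arXiv:2402.03240.

\bibitem{DN1} B.A. Dubrovin and S.P. Novikov, Hamiltonian formalism of one-dimensional systems of hydrodynamic type and the Bogolyubov-Whitham averaging method, Soviet Math. Dokl. {\bf 27} (1983) 665--669.

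\bibitem{DN2} B.A. Dubrovin and S.P. Novikov, On Poisson brackets of hydrodynamic type, Soviet Math. Dokl. {\bf 30} (1984) 651--654.

\bibitem{DV} I.E. Dzyaloshinskii and G.E. Volovick, Poisson brackets in condensed matter physics, Ann. Phys. {\bf 125} (1980) 67--97.

\bibitem{FLS} E.V. Ferapontov, P. Lorenzoni and A. Savoldi, Hamiltonian operators of Dubrovin-Novikov type in 2D, Lett. Math. Phys. {\bf 105} (2015) 341--377.

\bibitem{GK} M. Grigoriev and A. Kotov, Presymplectic AKSZ formulation of Einstein gravity, JHEP {\bf 09} (2021) 181.

\bibitem{Grinberg} N.I. Grinberg, On Poisson brackets of hydrodynamic type with a degenerate metric, Russian Math. Surveys {\bf 40}, no. 4 (1985) 231--232.

\bibitem{Mokhov1} O.I. Mokhov, Dubrovin-Novikov type Poisson brackets (DN-brackets), Funct. Anal. Appl. {\bf 22} (1988) 336--338.

\bibitem{Mokhov2} O.I. Mokhov, The classification of nonsingular multidimensional Dubrovin-Novikov brackets, Funct. Anal. Appl. {\bf 42} (2008) 33--44; arXiv:math/0611785.

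\bibitem{MG} P.J. Morrison and J.M. Greene, Noncanonical Hamiltonian density formulation of hydrodynamics and ideal magnetohydrodynamics, Phys. Rev. Lett. {\bf 45} (1980) 790--794.

\bibitem{Sav1} A. Savoldi, On deformations of one-dimensional Poisson structures of hydrodynamic type with degenerate metric, arXiv:1410.3361.

\bibitem{Sav2} A. Savoldi, Degenerate first-order Hamiltonian operators of hydrodynamic type in 2D, arXiv:1502.05677.

\bibitem{Strachan} I.A.B. Strachan, A construction of multidimensional Dubrovin-Novikov brackets, arXiv:1806.10382.

\end{thebibliography}

\end{document}
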